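# The Fisher–Widom Line in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study a classical fluid in $\mathbb R^d$, $d\ge2$, whose particles have a hard core and an attractive tail of finite range. The square-well fluid is an example. We prove that the low-density part of the phase diagram is divided by an analytic curve: the pair correlation function decays monotonically on one side and as a damped oscillation on the other. Fisher and Widom found such a curve in one dimension in 1969 and conjectured that it exists in three. We compute its low-density asymptotics. We also show that, if the ratio of the range to the core diameter is irrational, the wavelength of the oscillation has arbitrarily many jumps as the temperature is raised at sufficiently small density. The proof rests on an expansion around the sum of Mayer chains.

**KEY WORDS:** Fisher–Widom line, Ornstein–Zernike equation, structural crossover, Mayer expansion

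## 1 Introduction

### 1.1 Monotone and oscillatory decay

In a homogeneous fluid of density $\rho$, the density of pairs of particles at distance $r$ is written $\rho^2(1+h(r))$. For forces of finite range, and away from phase transitions, one expects one of two behaviours as $r\to\infty$:

$$
h(r)\approx K\,r^{-\frac{d-1}2}e^{-\alpha r}\qquad\text{or}\qquad h(r)\approx K\,r^{-\frac{d-1}2}e^{-\alpha r}\cos(\omega r+\phi).\tag{1.1}
$$

Attraction favours the first, since an excess of particles draws in further particles. Excluded volume favours the second, since it arranges particles in layers.

Fisher and Widom [8] solved one-dimensional models with nearest-neighbour interaction. They found that the two behaviours occupy two regions of the phase diagram with a sharp boundary, and they conjectured that the same is true in three dimensions. The boundary is now called the *Fisher–Widom line*. The free energy is analytic across it, but the correlation length $1/\alpha$ is not.

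The line is a standard notion in the theory of liquids. To our knowledge, its existence has not been proved for any fluid in dimension greater than one. Here we prove it for a class of potentials that contains the usual hard-core models with finite-range attraction.

### 1.2 Informal description of the model and main results

The simplest example is the square-well fluid in $\mathbb R^3$. Two particles cannot come closer than distance $1$, and they have energy $-1$ when their distance lies between $1$ and $\lambda>1$. Let $\beta$ be the inverse temperature.

Our first result, Theorem 3.1, gives an analytic increasing function $\beta_{\rm FW}(\rho)$, defined for small $\rho$. The decay is monotone for $\beta>\beta_{\rm FW}(\rho)$ and oscillatory for $\beta<\beta_{\rm FW}(\rho)$. Moreover,

$$
\beta_{\rm FW}(\rho)\sim\frac1{2\pi\lambda}\left(\frac{\lambda^2\sin^2(\pi/\lambda)}{\pi}\right)^{\lambda}\rho^{\lambda-1}\log^2\frac1\rho,\qquad\rho\searrow0.\tag{1.2}
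$$

The oscillation that appears on the line has a wavelength close to $\lambda$, the range of the attraction.

Our second result, Theorem 3.2, concerns higher temperatures. The wavelength jumps through a sequence of values close to $\lambda/j_1,\lambda/j_2,\dots$, where the integers $j_k$ make $j_k/\lambda$ successively closer to $\frac12$ modulo $1$. This sequence is infinite exactly when $\lambda$ is irrational.

These statements concern the exact Gibbs state at fixed positive density, with $r\to\infty$ taken first. They are confined to the dilute gas. We do not follow the line to liquid densities.

### 1.3 Related results

In three dimensions the Fisher–Widom line has been computed from approximate direct correlation functions, starting with Evans, Henderson, Hoyle, Parry and Sabeur [7], and from simulations [6, 17]. The description of (1.1) by competing poles of the structure factor, which we use, comes from [8] and this literature. An approximate thermodynamic criterion for the line was proposed in [17] and tested in [11].

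Jumps of the wavelength are known as *structural crossovers*. They have been found in hard-sphere mixtures [9] and in fluids with two length scales [18]. Intricate patterns of such jumps were obtained in [12] for two-step potentials, exactly in one dimension and approximately in three.

On the rigorous side, convergence of the Mayer series and exponential decay at low density are classical [15]. The Ornstein–Zernike analysis of dilute fluids with finite-range forces was outlined by Abraham and Kunz [1]. Kuna and Tsagkarogiannis [10] proved convergence of the density expansion of the direct correlation function. Monotone asymptotics hold for ferromagnetic Ising models throughout the high-temperature phase [3]. For interactions of infinite range, (1.1) can fail even at low density [2].

Two ideas in our proof are old. Irreducible graphs decay twice as fast as chains, because they contain two disjoint paths. Bounds on an analytic function can be turned into spatial decay through its order of vanishing, as in Penrose and Lebowitz [13].

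Two further things are needed here. First, the line reaches zero density only at infinite temperature, so the expansion must be controlled jointly in $\rho$ and $\beta$. Second, many poles are degenerate to leading order. Their decay rates are of order $\log(1/\rho)$, and the crossover is decided by differences of order $1/\log^2(1/\rho)$.

### 1.4 Outline

Section 2 defines the model and Section 3 states the results. Section 4 explains the mechanism and derives the main theorems from two technical ones, Theorems 4.2 and 4.3. These are proved in Sections 5 and 6. Appendix A lists examples.

## 2 Model

### 2.1 Conventions and notation

Throughout, $d\ge2$. A radial function on $\mathbb R^d$ is also viewed as a function of $r=|x|$. For $A\ge0$ we set

$$
\|u\|_A:=\int e^{A|x|}|u(x)|\,dx+\sup_xe^{A|x|}|u(x)|.
$$

If $u$ is radial and $\|u\|_A<\infty$, its Laplace transform is the even function

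$$
\tilde u(z):=\int u(x)\,e^{zx^1}dx,\qquad|\Re z|\le A,
$$

where $x^1$ is the first coordinate of $x$. The Fourier transform is denoted by $\hat u$.

We fix an arbitrary $\beta_0>0$ and take $0\le\beta\le\beta_0$. Positive constants $C,c_0$ may depend on $d$, $\beta_0$ and the potential, but not on $\rho$ or $\beta$. We write $L:=\log(1/\rho)$.

### 2.2 The potential

Let $\lambda>1$, and let $w$ be a bounded measurable real function on $[1,\lambda)$. The pair potential equals $+\infty$ for $r<1$, equals $-w(r)$ for $1\le r<\lambda$, and vanishes for $r\ge\lambda$. Its Mayer function is

$$
f=-1_{\{r<1\}}+f_{\rm tail},\qquad f_{\rm tail}:=(e^{\beta w}-1)\,1_{\{1\le r<\lambda\}}.\tag{2.1}
$$

**Assumption 2.1 (Attractive edge).** There are $s\ge0$ and $a>0$ such that

$$
\lim_{r\nearrow\lambda}(\lambda-r)^{-s}w(r)=a.
$$

Away from the edge, $w$ may have either sign.

### 2.3 The equilibrium state

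Let $\varphi_n(x_1,\dots,x_n)$ be the sum of $\prod_{\{i,j\}\in G}f(x_i-x_j)$ over all connected graphs $G$ on $\{1,\dots,n\}$. At small activity $q$, the infinite-volume grand canonical state has density and total correlation function given by [15, Ch. 4]

$$
\begin{aligned}
\rho&=\sum_{n\ge1}\frac{q^n}{(n-1)!}\int\varphi_n(0,x_2,\dots,x_n)\,dx_2\cdots dx_n,\\
\rho^2h(x)&=\sum_{n\ge2}\frac{q^n}{(n-2)!}\int\varphi_n(0,x,x_3,\dots,x_n)\,dx_3\cdots dx_n.
\end{aligned}\tag{2.2}
$$

We invert the first relation and use $(\rho,\beta)$ as parameters. The *direct correlation function* $c$ is defined by the Ornstein–Zernike equation

$$
h=c+\rho\,c*h.\tag{2.3}
$$

We use the classical formula for its Taylor coefficients in $\rho$:

$$
c(x)=f(x)+\sum_{n\ge1}\frac{\rho^n}{n!}\sum_G\int\prod_{\{i,j\}\in G}f(x_i-x_j)\,dx_3\cdots dx_{n+2}.\tag{2.4}
$$

Here $x_1=0$, $x_2=x$, and $G$ runs over the two-connected graphs on $\{1,\dots,n+2\}$. As an identity of formal power series this is found in [4, 5, 16]. See [10, Theorem 2.9] for its convergence.

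**Definition 2.2.** The decay is *monotone* if, for some $K,\alpha>0$,

$$
h(r)=r^{-\frac{d-1}2}e^{-\alpha r}\,(K+o(1)),\qquad r\to\infty.
$$

It is *oscillatory* if

$$
h(r)=r^{m-\frac{d-1}2}e^{-\alpha r}\Big(\sum_{l=1}^nK_l\cos(\omega_lr+\phi_l)+o(1)\Big),\qquad r\to\infty,
$$

with integers $m\ge0$ and $n\ge1$, constants $\alpha,K_l>0$, and distinct *wave numbers* $\omega_l>0$. It is *simply oscillatory* if in addition $m=0$ and $n=1$.

In the oscillatory case $h$ changes sign infinitely often, because the trigonometric sum is almost periodic, nonzero and of mean zero.

## 3 Result

Define the constants

$$
\nu_0:=\tfrac{d+1}2,\qquad\nu:=\nu_0+s,\qquad\kappa_0:=(2\pi)^{\frac{d-1}2},\qquad\kappa:=(2\pi\lambda)^{\frac{d-1}2}\Gamma(s+1),
$$

$$
B:=\frac{\kappa_0^\lambda}{a\kappa},\qquad p:=\nu-\frac{\lambda(d-3)}2,\qquad t_1:=\frac{\nu\pi^2}{\lambda^2\sin^2(\pi/\lambda)}.
$$

We measure the temperature by the variable $t\in(0,\infty]$ given by

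$$
\beta=B\,t^{-\lambda}\rho^{\lambda-1}L^p.\tag{3.1}
$$

**Theorem 3.1 [Fisher–Widom line].** *Suppose that Assumption 2.1 holds. There are $\rho_0>0$ and a real-analytic, strictly increasing function $\beta_{\rm FW}:(0,\rho_0)\to(0,\beta_0)$ with the following properties for $0<\rho<\rho_0$.*

1. *If $\beta_{\rm FW}(\rho)<\beta\le\beta_0$, the decay is monotone.*
2. *If $0\le\beta<\beta_{\rm FW}(\rho)$, the decay is oscillatory.*
3. *If $\beta=\beta_{\rm FW}(\rho)$, then, for some $K,K_1,\alpha,\omega>0$ and $\phi\in\mathbb R$,*
$$
h(r)=r^{-\frac{d-1}2}e^{-\alpha r}\big(K+K_1\cos(\omega r+\phi)+o(1)\big),\qquad r\to\infty.
$$
*The decay rate $\alpha$ is continuous across the line, and $\partial\alpha/\partial\beta$ has a nonzero jump.*

*As $\rho\searrow0$ along the line, $\omega\to2\pi/\lambda$, $K_1/K\to2$, and*

$$
\beta_{\rm FW}(\rho)=(1+o(1))\,B\,t_1^{-\lambda}\rho^{\lambda-1}L^p.\tag{3.2}
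$$

To describe the oscillatory side, put

$$
y_j:=\frac{2\pi j}\lambda,\qquad\Delta_j(t):=\frac\nu2\,y_j^2-t\,(1-\cos y_j),\qquad j\in\mathbb Z.\tag{3.3}
$$

For $t$ in a bounded set, only finitely many $j$ satisfy $\Delta_j(t)\le\Delta_0(t)=0$. Hence $\min_{j\ge0}\Delta_j$ is concave and piecewise linear. There are breakpoints $0=t_0<t_1<\dots$ and integers $0=j_0<j_1<\dots$ such that $j_k$ is the only minimizer on $(t_k,t_{k+1})$. If there are finitely many breakpoints, the last interval extends to $\infty$.

Since $|\sin(j\pi/\lambda)|<j\sin(\pi/\lambda)$ for $j\ge2$, we have $j_1=1$, and the first breakpoint is the number $t_1$ defined above. The sequence terminates if and only if $\sup_j(1-\cos y_j)$ is attained, that is, if and only if $\lambda$ is rational.

**Theorem 3.2 [Structural crossovers].** *Suppose that Assumption 2.1 holds. Let $I\subset(t_1,\infty)$ be compact, and let $\beta$ be given by (3.1) with $t\in I$.*

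1. *As $\rho\searrow0$, the distance from every wave number to $(2\pi/\lambda)\mathbb Z$ tends to zero, uniformly on $I$.*
2. *If $I\subset(t_k,t_{k+1})$, the decay is simply oscillatory for small $\rho$, and its wave number tends to $2\pi j_k/\lambda$, uniformly on $I$.*

*In particular, if $\lambda$ is irrational, the number of discontinuities of the smallest wave number as a function of $\beta\in(0,\beta_{\rm FW}(\rho))$ tends to infinity as $\rho\searrow0$.*

**Remark 3.3.** Since $\beta_{\rm FW}$ is increasing, Theorem 3.1 can be read along an isotherm. At every sufficiently high finite temperature, the decay is monotone below a threshold density and oscillatory between that density and $\rho_0$. The case $\beta=0$ is the hard-sphere gas, whose decay is therefore oscillatory at all small densities.

**Remark 3.4.** The sign in Assumption 2.1 is essential. If the same limit exists with $a<0$, the decay is oscillatory for all $\beta\in[0,\beta_0]$ and all small $\rho$. This is proved in Section 6.5.

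**Remark 3.5.** The criterion of [17] approximates the Fisher–Widom line by the curve $\tilde c(0)=0$. Since $\tilde c(0)=\int f+O(\rho)$, that curve stays away from $\beta=0$ as $\rho\searrow0$. By (3.2), the two curves separate at low density.

## 4 Discussion and outline of the proof

### 4.1 Zeros of the dispersion function

By (2.3), $\hat h=\hat c/(1-\rho\hat c)$. We are thus led to the function

$$
F(z):=1-\rho\,\tilde c(z).
$$

Suppose that $\|c\|_A<\infty$ and $\rho\|c\|_0<1$. Then $F$ has no zeros on the imaginary axis. By the Riemann–Lebesgue lemma, $F\to1$ as $|\Im z|\to\infty$, uniformly in every strip $|\Re z|\le A'<A$. Such a strip therefore contains finitely many zeros.

If $F$ has zeros with $0<\Re z<A$, we call those with the smallest real part the *leading zeros*.

**Proposition 4.1.** *Suppose that $F$ has leading zeros $z_l$, with real part $\alpha$ and multiplicities $m_l$. Then, for some $\alpha'>\alpha$ and nonzero constants $D_l$,*

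$$
h(r)=r^{-\frac{d-1}2}\sum_lD_l\,r^{m_l-1}e^{-z_lr}\big(1+O(r^{-1})\big)+O(e^{-\alpha'r}).\tag{4.1}
$$

*For a simple zero, $D_l=-C_d\,z_l^{(d-1)/2}/(\rho F'(z_l))$, where $C_d>0$ depends only on $d$.*

*Proof.* Choose $\alpha'\in(\alpha,A)$ so that $F$ has no other zeros with $0\le\Re z\le\alpha'$. For $k\in\mathbb C^d$, write $k^2=\sum_ik_i^2$ and let $z^2=-k^2$. Then

$$
(\Re z)^2=\tfrac12\big(|z^2|+\Re z^2\big)\le|\Im k|^2.
$$

Rotation invariance gives $\hat c(k)=\tilde c(z)$ for real $k$. By analytic continuation, the same holds in the tube $|\Im k|\le\alpha'$.

We have $\hat h=\hat c+\Phi$ with $\Phi:=\rho\tilde c^{\,2}/F$. Regard $\Phi$ as a meromorphic function of $u=z^2$ on the region $|\Re z|\le\alpha'$. Its poles are the points $z_l^2$. They have order exactly $m_l$, because $\tilde c(z_l)=1/\rho$.

Let $\Pi(u)$ be the sum of the principal parts of $(A^2-u)^d\Phi$ at these poles, and put $S:=\Pi(u)/(A^2-u)^d$. Then $\Phi-S$ is bounded and analytic in the tube. For large $|\Re k|$ we have $|\Phi|\le2\rho|\hat c|^2$ and $S=O(|k|^{-2d})$. By Plancherel's theorem, $\Phi-S$ is integrable in $\Re k$, with a bound uniform in $|\Im k|\le\alpha'$. Shifting the contour in the direction of $x$ shows that its inverse Fourier transform is $O(e^{-\alpha'r})$. The function $c$ obeys the same bound.

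By partial fractions, $S$ is a linear combination of the functions $(A^2+k^2)^{-m}$ with $m\le d$, and $(z_l^2+k^2)^{-m}$ with $m\le m_l$. The coefficient of $(z_l^2+k^2)^{-m_l}$ is nonzero, and it equals $-2z_l/(\rho F'(z_l))$ if $m_l=1$.

For $\Re z>0$, the inverse Fourier transform of $(z^2+k^2)^{-m}$ is a Bessel kernel, with asymptotics

$$
C_{d,m}\,z^{\frac{d-1}2-m}\,r^{m-1-\frac{d-1}2}e^{-zr}\big(1+O(r^{-1})\big),\qquad C_{d,m}>0.
$$

This gives (4.1). The formula holds pointwise, since $h-c=\rho\,c*h$ is continuous. ∎

So the decay is monotone if the only leading zero is real and has $F'<0$. It is oscillatory if no leading zero is real.

### 4.2 The sum of chains

Replacing $c$ by $f$ in (2.3) amounts to keeping only the chains $f*\dots*f$ in $h$. We separate this contribution by writing

$$
F=1+H-T-E,\tag{4.2}
$$

where

$$
H(z):=\rho\int_{|x|<1}e^{zx^1}dx,\qquad T(z):=\rho\,\tilde f_{\rm tail}(z),\qquad E(z):=\rho\big(\tilde c(z)-\tilde f(z)\big).
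$$

Define $\gamma>0$, $\theta\in(0,1]$ and $\tau$ by

$$
H(\gamma)+T(\gamma)=1,\qquad\theta:=H(\gamma),\qquad\tau:=\theta\gamma^2.\tag{4.3}
$$

In Section 6.1 we check that $\gamma$ is well defined for small $\rho$, that it is of order $L$, and that $\tau$ has the same limits as $t$.

The mechanism of the crossover is as follows. If $\theta$ is small, the zeros approximately solve $T(z)=1$. Since $T(z)$ behaves like a multiple of $e^{\lambda z}z^{-\nu}$, there is a ladder of zeros near $\gamma+iy_j$. Two small effects decide which of them leads.

- The factor $z^{-\nu}$ moves the $j$-th zero to the right of the real one, by $\nu y_j^2/(2\lambda\gamma^2)$.
- The hard core moves it to the left of the real one, by $\theta(1-\cos y_j)/\lambda$.

The net displacement is $\Delta_j(\tau)/(\lambda\gamma^2)$.

### 4.3 Perturbation around the sum of chains

To justify this picture, we need $E$ to be much smaller than $L^{-2}$ in a strip that extends beyond $\gamma$.

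**Theorem 4.2.** *For small $\rho>0$ and $\beta\in[0,\beta_0]$, define $A$ by*

$$
\rho\,\big(e^A+\beta e^{\lambda A}\big)=\rho^{-1/4}.\tag{4.4}
$$

*For complex parameters $|\rho'|\le2\rho$ and $|\beta'|\le2\beta$, the Taylor series of $c(\,\cdot\,;\rho',\beta')$ converges absolutely in the norm $\|\cdot\|_A$, and*

$$
\rho\,\|c(\,\cdot\,;\rho',\beta')-f(\,\cdot\,;\beta')\|_A\le C\rho^{1/8}.
$$

*Moreover, $\|c\|_0\le C$.*

In particular, $|E(z)|\le C\rho^{1/8}$ for $|\Re z|\le A$. From now on, $A$ is given by (4.4).

**Theorem 4.3.** *Consider a sequence of parameters with $\rho\to0$, $\beta\in[0,\beta_0]$ and $t\to t_\infty\in[0,\infty]$. Far enough along the sequence, $F$ has leading zeros and the following statements hold.*

1. *If $t_\infty=\infty$, no leading zero is real.*
2. *If $t_\infty<\infty$, fix a sufficiently large $J$. For $|j|\le J$, the disc $|z-\gamma-iy_j|<1/\lambda$ contains exactly one zero $z_j$ of $F$. It is simple, and $z_{-j}=\bar z_j$. Every leading zero is one of the $z_j$. Furthermore,*
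$$
z_j-\gamma\to iy_j,\qquad F'(z_j)\to-\lambda,\qquad\lambda\gamma^2\,\Re(z_j-z_0)\to\Delta_j(t_\infty).\tag{4.5}
$$
3. *If $0<t_\infty<\infty$, the gap $g:=\Re(z_1-z_0)$ is locally real-analytic in $(\rho,\beta)$, with $\partial_\beta g>0$ and $\partial_\rho g<0$.*

*Proof of Theorems 3.1 and 3.2.* Every sequence of parameters has a subsequence along which $t$ converges in $[0,\infty]$. The conclusions drawn below from Theorem 4.3 therefore hold uniformly for small $\rho$.

Choose $\varepsilon\in(0,t_1)$ such that $\Delta_j(t)>0$ for $|j|\ge2$ and $t\le t_1+\varepsilon$. We distinguish three ranges of $t$.

If $t\le t_1-\varepsilon$, then $\Delta_j(t)>0$ for all $j\ne0$. By (4.5), the only leading zero is the real zero $z_0$, and $F'(z_0)<0$. The decay is monotone.

If $t\ge t_1+\varepsilon$, no leading zero is real. This follows from Statement 1 when $t_\infty=\infty$, and from Statement 2 and $\Delta_1(t_\infty)<0$ otherwise. The decay is oscillatory.

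In the window $|t-t_1|\le\varepsilon$, the leading zeros are among $z_0,z_1,z_{-1}$, so that $\alpha=z_0+\min(0,g)$. The gap $g$ is positive at $t=t_1-\varepsilon$ and negative at $t=t_1+\varepsilon$. By Statement 3, it vanishes at exactly one value $\beta=\beta_{\rm FW}(\rho)$. By the implicit function theorem, $\beta_{\rm FW}$ is analytic and

$$
\beta_{\rm FW}'=-\partial_\rho g/\partial_\beta g>0.
$$

Since $\partial_\beta g\ne0$, the derivative of $\alpha$ jumps there.

Proposition 4.1 now gives the three forms of decay in Theorem 3.1. On the line $g=0$, so (4.5) forces $t\to t_1$, which is (3.2). It also gives $\omega=\Im z_1\to2\pi/\lambda$ and $D_{\pm1}/D_0\to1$. Hence $K_1/K\to2$.

Finally, let $t\in I$. By (4.5), every leading zero has imaginary part $y_j+o(1)$ for some bounded $j$. If $I\subset(t_k,t_{k+1})$, the leading zeros are exactly $z_{\pm j_k}$. This proves Statements 1 and 2 of Theorem 3.2.

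If $\lambda$ is irrational, take for $I$ an interval that meets $(t_k,t_{k+1})$ for $k=1,\dots,n+1$. On $I$, the smallest wave number stays close to a lattice and visits neighbourhoods of $n+1$ different lattice points. It therefore has at least $n$ discontinuities. ∎

## 5 Mayer expansion and proof of Theorem 4.2

### 5.1 A priori estimates

Put $R:=4\beta_0$. In this subsection $\beta$ is complex, with $|\beta|\le R$. Then $|f|\le C\,1_{\{r<\lambda\}}$. We write $f_{ij}=f(x_i-x_j)$.

We need the tree bound

$$
|\varphi_n|\le C^n\sum_{\text{trees }G}\ \prod_{\{i,j\}\in G}|f_{ij}|.\tag{5.1}
$$

Since $f$ is complex, we recall the standard proof (see [14, 15]).

For disjoint index sets $U,V$, let $\psi(U,V)$ be the sum of $\prod f_{ij}$ over the graphs on $U\cup V$ in which every component meets $U$. Thus $\varphi_n=\psi(\{1\},\{2,\dots,n\})$. By convention, $\psi(\emptyset,V)$ is $1$ if $V=\emptyset$ and $0$ otherwise. Deleting a vertex $i\in U$ gives

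$$
\psi(U,V)=\prod_{j\in U\setminus\{i\}}(1+f_{ij})\sum_{W\subset V}\ \prod_{j\in W}f_{ij}\ \psi\big((U\setminus\{i\})\cup W,\,V\setminus W\big).
$$

The quantity $\psi(U,V)$ contains the factor $\prod_{\{j,l\}\subset U}(1+f_{jl})$. So it vanishes unless the points indexed by $U$ are at mutual distance at least $1$. In that case a bounded number of them lie within distance $\lambda$ of $x_i$, and the first product is bounded by $C$.

The sum of $\prod|f_{ij}|$ over forests with exactly one vertex of $U$ in each tree obeys the same recursion, with $|f|$ in place of $f$ and without the first product. Induction on $|U|+|V|$ gives (5.1).

There are $n^{n-2}$ trees on $n$ vertices. Hence both series in (2.2) converge for small $|q|$, uniformly in $|\beta|\le R$, the second one in the norm $\|\cdot\|_0$. For the supremum part of this norm, one bounds a single edge on the path between vertices $1$ and $2$ by $\sup|f|$ and integrates over the two remaining trees.

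Since $\rho=q+O(q^2)$, we can express $q$ analytically in terms of $(\rho,\beta)$. Thus $h$ is bounded and analytic, in the norm $\|\cdot\|_0$, on a polydisc $|\rho|\le R_0$, $|\beta|\le R$. This norm is submultiplicative for convolution. After decreasing $R_0$, the same conclusion therefore holds for

$$
c=\sum_{k\ge0}(-\rho)^kh^{*(k+1)}.
$$

In particular $\|c\|_0\le C$, and Cauchy's estimates give

$$
c=\sum_{n,m\ge0}\rho^n\beta^mc_{n,m},\qquad\|c_{n,m}\|_0\le CR_0^{-n}R^{-m}.\tag{5.2}
$$

The terms with $n=0$ sum to $f$.

### 5.2 A combinatorial estimate

**Lemma 5.1.** *For $n\ge1$, $c_{n,m}(x)$ vanishes unless*

$$
2|x|\le(n+2)+(\lambda-1)\min(m,n+2).
$$

*Proof.* Insert (2.1) into (2.4), so that each edge is either a core edge or a tail edge. A term with $k$ tail edges vanishes to order at least $k$ at $\beta=0$. Hence only terms with at most $m$ tail edges contribute to $c_{n,m}$.

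In a two-connected graph with at least three vertices, any two vertices lie on a common cycle. Take such a cycle through vertices $1$ and $2$. It has at most $n+2$ edges, of which at most $\min(m,n+2)$ are tail edges. Where the integrand is nonzero, core edges have length at most $1$ and tail edges have length at most $\lambda$. The total length of the cycle is at least $2|x|$. ∎

### 5.3 Proof of Theorem 4.2

Let $\eta:=2\beta/R\le\frac12$ and $\mu:=e^{(\lambda-1)A/2}$. For every $N\ge1$,

$$
\sum_{m\ge0}\eta^m\mu^{\min(m,N)}\le\sum_{m<N}(\eta\mu)^m+2(\eta\mu)^N\le2(1+\eta\mu)^N.
$$

Put $Y:=e^{A/2}(1+\eta\mu)=e^{A/2}+\eta e^{\lambda A/2}$. By (5.2) and Lemma 5.1,

$$
\sum_{n\ge1,\ m\ge0}(2\rho)^n(2\beta)^m\|c_{n,m}\|_A\le C\sum_{n\ge1}\Big(\frac{2\rho}{R_0}\Big)^nY^{n+2}.
$$

By (4.4), $Y^2\le C(e^A+\beta e^{\lambda A})=C\rho^{-5/4}$. Hence $\rho Y\le C\rho^{3/8}$, and for small $\rho$ the last sum is at most $C\rho Y^3\le C\rho^{-7/8}$. Multiplying by $\rho$ gives the theorem. ∎

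## 6 Proof of Theorem 4.3

### 6.1 Properties of $H$ and $T$

Put $b:=a\beta$ if $s>0$, and $b:=e^{a\beta}-1$ if $s=0$. The ratio $b/(a\beta)$ is bounded above and below on $(0,\beta_0]$, and it tends to $1$ as $\beta\to0$. For $\beta=0$ we have $T=0$. Statements about $\log T$ below refer to $\beta>0$.

**Lemma 6.1.** *As $x=\Re z\to\infty$, uniformly in $\Im z$, $\rho$ and $\beta$,*

$$
T(z)=\rho\kappa b\,e^{\lambda z}\big(z^{-\nu}+o(x^{-\nu})\big),\qquad H(z)=\rho\kappa_0\,e^{z}\big(z^{-\nu_0}+o(x^{-\nu_0})\big).\tag{6.1}
$$

*In the sector $|\Im z|\le x$, the branch $\Lambda:=\log T$ that is real on the real axis satisfies*

$$
\Lambda'(z)=\lambda+O(x^{-1}),\qquad\Lambda''(z)=\frac{\nu+o(1)}{z^2}.\tag{6.2}
$$

*There is a constant $x_0$ such that $T$ is positive and increasing on $[x_0,\infty)$ when $\beta>0$, and*

$$
|T(x+iy)|\le T(x)\big(1-c_0\min(1,y^2/x^2)\big),\qquad x\ge x_0,\ y\in\mathbb R.\tag{6.3}
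$$

*Proof.* The function $f_{\rm tail}/b$ is bounded, and it equals $(\lambda-r)^s(1+o(1))$ as $r\nearrow\lambda$. Both statements are uniform in $\beta\in(0,\beta_0]$.

Let $M(v)$ be its integral over the hyperplane on which the first coordinate equals $\lambda-v$. Then $M$ is bounded and supported in $[0,2\lambda]$, and

$$
T(z)=\rho b\,e^{\lambda z}\int_0^\infty M(v)e^{-zv}dv.
$$

Let $\xi\in\mathbb R^{d-1}$ be the coordinate on the hyperplane. On the support of the integrand, $\lambda-r=v-|\xi|^2/(2\lambda)+O(v^2)$. Hence, as $v\searrow0$,

$$
M(v)\sim\int_{|\xi|^2<2\lambda v}\Big(v-\frac{|\xi|^2}{2\lambda}\Big)^sd\xi=\frac{\kappa\,v^{\nu-1}}{\Gamma(\nu)}.
$$

The right side has Laplace transform $\kappa z^{-\nu}$. The absolute value of the difference of the two sides has Laplace transform $o(x^{-\nu})$ at $x$. This proves (6.1) for $T$. The proof for $H$ is the same, with $\lambda$ replaced by $1$ and $s$ by $0$.

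In the wider sector $|\Im z|\le2x$, (6.1) gives

$$
\Lambda(z)=\log(\rho\kappa b)+\lambda z-\nu\log z+o(1).
$$

Cauchy's estimates on discs of radius $c_0x$ yield (6.2). They also give the monotonicity of $T$.

For $|y|\le x/2$, we have $\partial_y^2\Re\Lambda(x+iy)=-\Re\Lambda''(x+iy)\le-c_0/x^2$, and $\partial_y\Re\Lambda$ vanishes at $y=0$. This gives (6.3) in that range. For $|y|\ge x/2$, (6.1) gives $|T(x+iy)|/T(x)\le(5/4)^{-\nu/2}+o(1)$. ∎

We collect some consequences. The function $H$ is increasing on $[0,\infty)$, and $|H(z)|\le H(\Re z)$. For $0\le\Re z\le x_0$ we have $|H|+|T|\le C\rho$. So, for small $\rho$, (4.3) defines a unique $\gamma$. By (6.1),

$$
L/\lambda-C\le\gamma\le L+C\log L,\qquad\rho\,(e^\gamma+\beta e^{\lambda\gamma})\le CL^\nu.
$$

Comparison with (4.4) gives $A-\gamma\ge c_0L$. By Theorem 4.2 and (6.1), the following hold as $\rho\to0$, uniformly in $\beta$ and locally uniformly in $\zeta\in\mathbb C$:

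$$
F(\gamma+\zeta)=1+\theta e^\zeta-(1-\theta)e^{\lambda\zeta}+o(1),\qquad H(\gamma+\zeta)=\theta e^\zeta(1+o(1)).\tag{6.4}
$$

Both relations may be differentiated in $\zeta$. Also, $H(\gamma-1)+T(\gamma-1)\le e^{-1}+o(1)$, so

$$
F\text{ has no zeros with }0\le\Re z\le\gamma-1.\tag{6.5}
$$

Finally we compare $\tau$ with $t$. Eliminating $e^\gamma$ from $H(\gamma)=\theta$ and $T(\gamma)=1-\theta$ by means of (6.1), we obtain, for $\beta>0$,

$$
(1-\theta)\,\tau^{-\lambda}=t^{-\lambda}\,\frac b{a\beta}\Big(\frac L\gamma\Big)^p(1+o(1)).\tag{6.6}
$$

The factors multiplying $t^{-\lambda}$ are bounded above and below. So $\tau\to0$ implies $t\to0$, and $\tau\to\infty$ implies $t\to\infty$. The latter implication includes $\beta=0$, where $\tau=\gamma^2$ and $t=\infty$.

If $\tau$ has a limit in $(0,\infty)$, then $\theta\to0$, and $\beta\to0$ by (6.6) and (3.1). Also $\gamma/L\to1$, because $H(\gamma)=\tau/\gamma^2$. Then (6.6) gives $t/\tau\to1$.

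By passing to subsequences, we conclude that $\tau\to t_\infty$ in the setting of Theorem 4.3.

### 6.2 The ladder of zeros and proof of Statement 2

**Lemma 6.2.** *Suppose that $\rho\to0$ and $\theta\to0$. For each fixed $j$, the disc $|z-\gamma-iy_j|<1/\lambda$ eventually contains exactly one zero $z_j$ of $F$. It is simple and satisfies $z_{-j}=\bar z_j$, $z_j-\gamma\to iy_j$ and $F'(z_j)\to-\lambda$. Moreover,*

$$
\lambda\gamma^2\,\Re(z_j-z_0)=\Delta_j(\tau)+o(1+\tau).\tag{6.7}
$$

*Proof.* By (6.4), $F(\gamma+\zeta)\to1-e^{\lambda\zeta}$. All claims except (6.7) follow from Hurwitz's theorem and from $F(\bar z)=\overline{F(z)}$.

At a zero of $F$ we have $T=1+H-E$. Since $\Lambda(\gamma+\zeta)=\lambda\zeta+o(1)$, taking logarithms gives

$$
\Lambda(z_j)=2\pi ij+\log\big(1+H(z_j)-E(z_j)\big)=2\pi ij+\theta e^{iy_j}+o(\theta)+O(\rho^{1/8}).
$$

On the other hand, $\delta:=z_j-z_0$ tends to $iy_j$. Taylor's formula and (6.2) therefore give

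$$
\Lambda(z_j)-\Lambda(z_0)=\Lambda'(z_0)\,\delta-\frac{\nu y_j^2}{2\gamma^2}+o(\gamma^{-2}).
$$

The number $\Lambda'(z_0)$ is real and tends to $\lambda$. Taking real parts, and using $\rho^{1/8}=o(\gamma^{-2})$, we find

$$
\Lambda'(z_0)\,\Re\delta=\frac{\nu y_j^2}{2\gamma^2}-\theta(1-\cos y_j)+o(\gamma^{-2}+\theta).
$$

This is (6.7). ∎

Now let $t_\infty<\infty$. Then $\theta=O(\gamma^{-2})$, so Lemma 6.2 applies and gives (4.5). It remains to exclude other leading zeros.

Let $z=x+iy$ be any zero with $0\le x\le z_0$. Since $|H(z)|\le H(z_0)\le2\theta$, we have

$$
|T(z)|\ge1-2\theta-C\rho^{1/8},\qquad T(z_0)\le1+2\theta+C\rho^{1/8}.
$$

By (6.5), $x\ge\gamma-1$. Inserting the two bounds into (6.3), and using $T(x)\le T(z_0)$, we get

$$
\min(1,y^2/x^2)\le C(\theta+\rho^{1/8}).
$$

Hence $|y|\le C\sqrt{1+\tau}$. So $z-\gamma$ stays in a fixed compact set. By Hurwitz's theorem, $z$ is one of the $z_j$, with $|j|$ bounded in terms of $t_\infty$. This proves Statement 2.

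### 6.3 Proof of Statement 1

Here $\tau\to\infty$. It suffices to treat subsequences along which $\theta\to\theta_\infty\in[0,1]$. By (6.4), $F(\gamma+\zeta)$ converges locally uniformly to

$$
F_\infty(\zeta):=1+\theta_\infty e^\zeta-(1-\theta_\infty)e^{\lambda\zeta}.
$$

In each case we find a zero of $F$ whose real part is smaller than every positive real zero.

*The case $\theta_\infty=0$.* By (6.5) and Hurwitz's theorem, $z_0$ is the smallest positive real zero. Since $\cos y_1<1$ and $\tau\to\infty$, (6.7) gives $\Re z_1<z_0$.

*The case $\theta_\infty=1$.* The function $F_\infty=1+e^\zeta$ vanishes at $i\pi$ and has no real zeros. So $F$ has a zero at $\gamma+i\pi+o(1)$. By (6.5), it has none in $[0,\gamma+1]$.

*The case $0<\theta_\infty<1$.* On the real axis, the ratio $(1-\theta_\infty)e^{\lambda\zeta}/(1+\theta_\infty e^\zeta)$ increases from $0$ to $\infty$, with positive derivative. Hence $F_\infty$ has exactly one real zero $\zeta_0$, which is simple. By the triangle inequality, every zero satisfies $\Re\zeta\le\zeta_0$, and equality requires

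$$
e^{i\Im\zeta}=e^{i\lambda\Im\zeta}=1.
$$

We claim that some zero $\zeta_1$ has $\Re\zeta_1<\zeta_0$.

- Let $\lambda$ be irrational. If the claim failed, $\zeta_0$ would be the only zero. Hadamard's factorization theorem would then give $F_\infty(\zeta)=(\zeta-\zeta_0)e^{a_1\zeta+a_2}$. This is incompatible with $F_\infty(\zeta)\to1$ as $\zeta\to-\infty$.
- Let $\lambda=m/n$ in lowest terms. Then $F_\infty$ is a polynomial of degree $m\ge2$ in $e^{\zeta/n}$, with constant term $1$. The zeros with real part $\zeta_0$ are $\zeta_0+2\pi in\mathbb Z$, and they all correspond to one simple root of the polynomial. Any other root provides $\zeta_1$.

Fix $\zeta_2\in(\Re\zeta_1,\zeta_0)$. By Hurwitz's theorem and (6.5), $F$ has a zero at $\gamma+\zeta_1+o(1)$ and no zero in $[0,\gamma+\zeta_2]$. This proves Statement 1.

### 6.4 Proof of Statement 3

Let $0<t_\infty<\infty$. Then $\theta$ is of exact order $\gamma^{-2}$, and $\beta\le\rho^{(\lambda-1)/2}$ by (3.1). The zeros $z_0,z_1$ are simple, so they are locally analytic in $(\rho,\beta)$ by Theorem 4.2 and the implicit function theorem.

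Write $\simeq$ for equality up to an error bounded by a positive power of $\rho$. Such errors are $o(\theta)$. Let $z-\gamma$ be bounded. By Theorem 4.2 and Cauchy's estimates,

$$
\partial_zE\simeq0,\qquad\rho\,\partial_\rho E\simeq0,\qquad\beta\,\partial_\beta E\simeq0.
$$

Also, $|\beta\partial_\beta T-T|\le C\rho\beta^2e^{\lambda\gamma}\le C\beta\gamma^\nu$, so $\beta\partial_\beta T\simeq T$. Therefore

$$
F'\simeq H'-T\Lambda',\qquad\beta\,\partial_\beta F\simeq-T,\qquad\rho\,\partial_\rho F\simeq H-T.
$$

Implicit differentiation of $F(z_j)=0$ gives

$$
\beta\,\partial_\beta z_j\simeq-\frac1{\Lambda'-H'/T},\qquad\rho\,\partial_\rho z_j\simeq-\frac{1-H/T}{\Lambda'-H'/T},
$$

with the right sides evaluated at $z_j$.

At that point $T\to1$, so by (6.4) both $H/T$ and $H'/T$ equal $\theta e^{iy_j}+o(\theta)$. Put $\ell:=\Lambda'(z_0)$, which is real and tends to $\lambda$. By (6.2),

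$$
\Lambda'(z_j)=\ell+i\nu y_j\gamma^{-2}+o(\theta).
$$

Expanding the quotients and taking real parts, we obtain

$$
\begin{aligned}
\beta\,\partial_\beta\Re z_j&=-\frac1\ell-\frac\theta{\lambda^2}\cos y_j+o(\theta),\\
\rho\,\partial_\rho\Re z_j&=-\frac1\ell+\frac{(\lambda-1)\theta}{\lambda^2}\cos y_j+o(\theta).
\end{aligned}
$$

Subtracting the case $j=0$ from the case $j=1$ yields

$$
\beta\,\partial_\beta g=\frac\theta{\lambda^2}\big(1-\cos y_1+o(1)\big),\qquad\rho\,\partial_\rho g=-\frac{(\lambda-1)\theta}{\lambda^2}\big(1-\cos y_1+o(1)\big).
$$

Since $0<y_1<2\pi$, these have the asserted signs. This completes the proof of Theorem 4.3. ∎

### 6.5 Proof of Remark 3.4

Let $a<0$. Theorem 4.2 does not use Assumption 2.1. Formula (6.1) still holds, now with $b\le0$ and $|b|$ comparable to $\beta$. Hence $T\le0$ on $[x_0,\infty)$, and (4.2) shows that $F>0$ on $[0,A]$.

It remains to see that $F$ has a zero in the strip. Define $\gamma$ by $H(\gamma)+|T(\gamma)|=1$. As before, $A-\gamma\to\infty$. Along subsequences, $F(\gamma+\zeta)$ converges locally uniformly to

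$$
1+\theta_\infty e^\zeta+(1-\theta_\infty)e^{\lambda\zeta}
$$

for some $\theta_\infty\in[0,1]$. This function is of exponential type, is not constant, and tends to $1$ as $\zeta\to-\infty$. By Hadamard's theorem it has a zero, and by Hurwitz's theorem so does $F$. Thus leading zeros exist and none is real. Proposition 4.1 gives the claim. ∎

## Appendix A

We list some standard potentials that satisfy Assumption 2.1. In dimension $d=3$ we have $p=\nu=s+2$, so $\beta_{\rm FW}$ is of order $\rho^{\lambda-1}L^{s+2}$.

| Potential | $w(r)$ on $[1,\lambda)$ | $s$ | $a$ |
|---|---|---|---|
| Square well | $1$ | $0$ | $1$ |
| Triangle well | $(\lambda-r)/(\lambda-1)$ | $1$ | $1/(\lambda-1)$ |
| Truncated hard-core Yukawa | $e^{-\mu(r-1)}/r$ | $0$ | $e^{-\mu(\lambda-1)}/\lambda$ |
| Asakura–Oosawa pair potential | $1-\frac{3r}{2\lambda}+\frac{r^3}{2\lambda^3}$ | $2$ | $3/(2\lambda^2)$ |

A bounded repulsive shoulder or ramp may be inserted between the core and the well without changing (3.2).

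For the square well in $d=3$,

$$
\kappa_0=2\pi,\qquad\kappa=2\pi\lambda,\qquad t_1=\frac{2\pi^2}{\lambda^2\sin^2(\pi/\lambda)},
$$

and (3.2) reduces to (1.2).

The integers $j_k$ depend only on $\lambda$. For $\lambda=3/2$ the sequence stops at $j_1=1$. For the golden ratio it is infinite and begins $j_1=1$, $j_2=4$, $j_3=17$.

## References

1. D. B. Abraham and H. Kunz, Ornstein–Zernike theory of classical fluids at low density, *Phys. Rev. Lett.* 39 (1977) 1011.
2. Y. Aoun, D. Ioffe, S. Ott and Y. Velenik, Failure of Ornstein–Zernike asymptotics for the pair correlation function at high temperature and small density, arXiv:2105.03618.
3. M. Campanino, D. Ioffe and Y. Velenik, Ornstein–Zernike theory for finite range Ising models above $T_c$, *Probab. Theory Relat. Fields* 125 (2003) 305.
4. T. Morita and K. Hiroike, A new approach to the theory of classical fluids III, *Prog. Theor. Phys.* 25 (1961) 537.
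5. C. De Dominicis, Variational formulations of equilibrium statistical mechanics, *J. Math. Phys.* 3 (1962) 983.
6. M. Dijkstra and R. Evans, A simulation study of the decay of the pair correlation function in simple fluids, *J. Chem. Phys.* 112 (2000) 1449.
7. R. Evans, J. R. Henderson, D. C. Hoyle, A. O. Parry and Z. A. Sabeur, Asymptotic decay of liquid structure: oscillatory liquid–vapour density profiles and the Fisher–Widom line, *Mol. Phys.* 80 (1993) 755.
8. M. E. Fisher and B. Widom, Decay of correlations in linear systems, *J. Chem. Phys.* 50 (1969) 3756.
9. C. Grodon, M. Dijkstra, R. Evans and R. Roth, Decay of correlation functions in hard-sphere mixtures: structural crossover, *J. Chem. Phys.* 121 (2004) 7869.
10. T. Kuna and D. Tsagkarogiannis, Convergence of density expansions of correlation functions and the Ornstein–Zernike equation, *Ann. Henri Poincaré* 19 (2018) 1115; arXiv:1611.01716.
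11. A. M. Montero, Á. Rodríguez-Rivas, S. B. Yuste, A. Santos and M. López de Haro, On a conjecture concerning the Fisher–Widom line and the line of vanishing excess isothermal compressibility in simple fluids, *Mol. Phys.* (2024) e2357270.
12. A. M. Montero, S. B. Yuste, A. Santos and M. López de Haro, Discontinuous structural transitions in fluids with competing interactions, *Entropy* 27 (2025) 95.
13. O. Penrose and J. L. Lebowitz, On the exponential decay of correlation functions, *Commun. Math. Phys.* 39 (1974) 165.
14. S. Poghosyan and D. Ueltschi, Abstract cluster expansion with applications to statistical mechanical systems, *J. Math. Phys.* 50 (2009) 053509.
15. D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969.
16. G. Stell, Cluster expansions for classical systems in equilibrium, in *The Equilibrium Theory of Classical Fluids* (H. L. Frisch and J. L. Lebowitz, eds.), Benjamin, 1964.
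17. D. Stopper, H. Hansen-Goos, R. Roth and R. Evans, On the decay of the pair correlation function and the line of vanishing excess isothermal compressibility in simple fluids, *J. Chem. Phys.* 151 (2019) 014501.
18. M. C. Walters, P. Subramanian, A. J. Archer and R. Evans, Structural crossover in a model fluid exhibiting two length scales: repercussions for quasicrystal formation, *Phys. Rev. E* 98 (2018) 012606.
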